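\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\newtheorem{Proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cZ{\mathcal{Z}}
\def\cB{\mathcal{B}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}

\title{\bf The resolution limit for joint, partially shared and individual structure in multi-view data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of determining, from $K$ noisy low-rank $n\times p$ matrices, how many signal directions are shared by each subset of the views. These numbers are the input of joint and individual decompositions, and there are $2^K-1$ of them. We give a procedure that recovers all of them in polynomial time, and we determine how close two directions can be before they become indistinguishable from one shared direction. For ranks at most $r$, signal strength $\lambda$ and standard Gaussian noise, exact recovery requires $\lambda^4\gtrsim np$ and a squared separation of order $\sqrt{n(r+\log K)}\,(\lambda^2+p)/\lambda^4$. Our procedure attains the first limit up to a constant, and the second up to a factor $\min\{K,\log_2r+2\}$. For two views, or any bounded number of views, this settles the minimax rate. The limit is far below the error of the estimated subspaces themselves. For double-matched data with a common row space, the same results hold with $p/K$ in place of $p$. The procedure also gives simultaneous finite-sample upper confidence bounds for all intersection dimensions. Finally, when only a bound on the subspace errors is available, we find the threshold up to a constant for every $K$, and show that it contains an unavoidable factor $\sqrt{\log r}$.
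\end{abstract}

\section{Introduction}

In multi-view data, $K$ matrices $X_1,\dots,X_K$ are measured on the same $n$ samples. In double-matched data they also have the same $p$ features. An example is the miRNA data analyzed by \citet{DMMD}, recorded on tumor and normal tissue of the same subjects. The first scientific question is which directions of variation are present in all views, which in only some, and which in a single one. The answer is a list of integers, one for each subset of views, and any decomposition of the data is interpreted through that list. Our goal is to determine when it can be recovered, and to recover it efficiently.

Many methods estimate these integers. JIVE \citep{JIVE} selects the joint rank by permutations. AJIVE \citep{AJIVE} compares principal angles with a perturbation bound, and \citet{PPD} refine this comparison using a product of projections. The double-matched matrix decomposition (DMMD) of \citet{DMMD} clusters the angles by profile likelihood, and its authors report occasional severe overestimation of the ranks. For partially shared structure, SLIDE \citep{SLIDE} cross-validates a path of candidate structures. DIVAS \citep{DIVAS} and the hierarchical nuclear norm of \citet{HNN} work through all subsets of views. To our knowledge, none of these methods has been shown to recover a partially shared structure in time polynomial in $K$. The smallest recoverable separation has not been determined even for two views.

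Most recent theory addresses a different task, the estimation of a subspace shared by all views \citep{YangMa,LiLyu,SongYangMa}. The closest work to ours is by \citet{KimJung}. They test whether given singular vectors of different views coincide, assuming fixed ranks, $p\asymp n$, and well-separated supercritical singular values. Their test detects squared angles of larger order than $n^{-1/2}$. This leaves open whether that scale is optimal, and what replaces it for general subspaces, growing ranks, unbalanced dimensions and many views.

In this work, we answer these questions. First, we give a polynomial-time procedure that recovers the whole structure for any number of views (Theorem~\ref{t:upper}). It needs no knowledge of the ranks, the signal strength or the separation, and the signal directions need not be orthogonal. It never compares more than $\log_2r+2$ views at a time. Second, we prove a lower bound for all estimators (Theorem~\ref{t:lower}). It matches the required angle up to a constant when $K$ or $r$ is bounded, and up to $\sqrt{\log r}$ in general. The two bounds also measure the value of double matching. Third, we obtain confidence bounds that hold for all subsets at once and at every signal strength (Theorem~\ref{t:valid}). Fourth, we determine the threshold for methods that use only a perturbation bound (Theorem~\ref{t:det}), which shows that such methods cannot reach the optimal resolution.

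Section~\ref{s:method} describes the model and the procedure. Section~\ref{s:theory} states the guarantees. Section~\ref{s:app} applies them to DMMD and SLIDE, and Section~\ref{s:disc} discusses what remains open. All proofs are in the Supplement.

\section{Method}\label{s:method}

\subsection{Notation}
We write $[K]=\{1,\dots,K\}$. For a matrix $A$, $\cC(A)$ is its column space, $\|A\|$ is its operator norm, and $P_A$ is the orthogonal projection onto $\cC(A)$. Vector norms are Euclidean, and $\Id$ is the identity. A standard Gaussian matrix has independent $N(0,1)$ entries. The letters $c$ and $C$, with or without subscripts, denote positive absolute constants.

\subsection{Model}\label{s:model}
We observe
\begin{equation}\label{eq:model}
X_k=A_k+E_k\in\R^{n\times p},\qquad k=1,\dots,K,\quad K\ge2,
\end{equation}
where the $A_k$ are deterministic and the $E_k$ are independent and standard Gaussian. Known noise levels can be removed by rescaling, and views with fewer features can be padded with columns of noise. Let $\cC_k=\cC(A_k)$ and $r_k=\rank(A_k)$. For nonempty $S\subset[K]$, let
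\[
f(S)=\dim\bigcap_{k\in S}\cC_k .
\]

\begin{definition}\label{d:sep}
Let $0<\gamma\le1$. A \emph{$\gamma$-separated decomposition} of $\cC_1,\dots,\cC_K$ consists of a matrix $U=[u_1,\dots,u_R]$ and nonempty \emph{patterns} $S_1,\dots,S_R\subset[K]$ with the following properties, where $T_k=\{j:k\in S_j\}$:
\begin{enumerate}
\item[(1)] $\cC_k=\mathrm{span}\{u_j:j\in T_k\}$ for every $k$;
\item[(2)] $\|Ua\|\le\|a\|$ whenever $a$ is supported on a single $T_k$;
\item[(3)] $\|Ua\|\ge\gamma\|a\|$ whenever $a$ is supported on a union $T_k\cup T_l$.
\end{enumerate}
Its \emph{structure} is the function $d(S)=\#\{j:S_j=S\}$.
\end{definition}

Thus $d([K])=f([K])$ is the joint rank, $d(\{k\})$ is the $k$th individual rank, and the other values count partially shared directions. Condition (2) fixes the scale. Condition (3) involves only two views at a time, so the total number $R$ of directions may exceed $n$. The SLIDE model, in which $U$ has orthonormal columns, has $\gamma=1$.

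\begin{Lemma}\label{l:model}
Suppose that a $\gamma$-separated decomposition exists.
\begin{enumerate}
\item[(a)] For every nonempty $S$, $f(S)=\sum_{S'\supset S}d(S')$. In particular, $d$ is determined by $\cC_1,\dots,\cC_K$.
\item[(b)] Let $|S|\ge2$. The tuples $(x_k)_{k\in S}$ with $x_k\in\cC_k$ have a subspace of codimension at most $f(S)$ on which
\[
\sum_{k<l\in S}\|x_k-x_l\|^2\ge\gamma^2\sum_{k\in S}\|x_k\|^2 .
\]
\end{enumerate}
For $K=2$, let $\theta$ be the smallest nonzero principal angle between $\cC_1$ and $\cC_2$, with $\theta=\pi/2$ if there is none. Then a decomposition with $\gamma^2=1-\cos\theta$ exists, and every decomposition has $\gamma\le\sin\theta$.
\end{Lemma}

For two views, Definition~\ref{d:sep} is therefore no restriction, and $\gamma$ is the smallest nonzero angle up to a constant. For many views, some restriction is needed. Finding the largest number of arbitrary hyperplanes with a common nonzero vector is already NP-hard \citep{AK}.

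To cover double matching, we partition the views into known groups of size $m$, and assume that the signals in a group have the same row space. The case $m=1$ assumes nothing about the rows. The case $m=K$ is double-matched data whose row space is fully joint. We put $\bar p=p/m$.

For $r\ge1$, let $\Theta_m(r,\lambda,\gamma)$ be the set of such tuples $(A_1,\dots,A_K)$ for which all ranks are at most $r$, all nonzero singular values are at least $\lambda$, and a $\gamma$-separated decomposition exists. Throughout,
\[
L=\min\{K,\ \lfloor\log_2r\rfloor+2\}.
\]

\subsection{Estimation}
Fix a level $\alpha\in(0,1)$ and let $h=\sqrt{2\log(3K^2/\alpha)}$. The procedure has three steps.
\begin{description}
\item[Step 1: Compress the views.] Reduce each view to as many columns as its rank, keeping its column space and keeping the noise exactly Gaussian.
\item[Step 2: Estimate intersection dimensions.] Estimate $f(S)$ by counting the small eigenvalues of a debiased block matrix.
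\item[Step 3: Recover the patterns.] Compute $d$ from the values of $f$ on a short list of small sets.
\end{description}

\subsubsection{Compression of the views}
Draw independent standard Gaussian matrices $\Xi_k$, and set
\[
X_k'=(X_k+\Xi_k)/\sqrt2,\qquad X_k''=(X_k-\Xi_k)/\sqrt2 .
\]
These matrices are independent, and each equals $A_k/\sqrt2$ plus standard Gaussian noise. This device is known as data fission \citep{fission}.

Stack the matrices $X_l'$ in the group of view $k$ into an $mn\times p$ matrix. Let $\widehat r_k$ be the number of its singular values above $\sqrt{mn}+\sqrt p+h$. Let $\widehat V_k\in\R^{p\times\widehat r_k}$ contain the corresponding right singular vectors. The compressed view is
\[
Y_k=X_k''\widehat V_k .
\]
Given the $X_l'$, it has mean $A_k\widehat V_k/\sqrt2$ and standard Gaussian noise. An error in $\widehat V_k$ weakens the signal, but does not move its column space. The method therefore works even when $\widehat V_k$ is far from the true row space.

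\subsubsection{Estimation of intersection dimensions}
For $S$ with $s=|S|\ge2$, let $\widehat G_S$ be the symmetric block matrix with diagonal blocks $Y_k^\top Y_k-n\,\Id$ and off-diagonal blocks $-Y_k^\top Y_l/(s-1)$, where $k,l\in S$. For $\phi=(\phi_k)_{k\in S}$,
\begin{equation}\label{eq:form}
\phi^\top\widehat G_S\phi=\frac1{s-1}\sum_{k<l\in S}\Big\{\|Y_k\phi_k-Y_l\phi_l\|^2-n\|\phi_k\|^2-n\|\phi_l\|^2\Big\}.
\end{equation}
This is a debiased criterion of the kind used in multiset canonical correlation analysis \citep{Kettenring}. Its expectation vanishes exactly when $\phi$ produces the same signal vector in every view of $S$. Put
\[
b=\sqrt{2\max_k\widehat r_k}+h,\qquad \eta=2\sqrt n\,b+b^2 .
\]
As in the classical rank tests of \citet{Anderson}, we count small eigenvalues:
\[
\widehat f(S)=\#\{\text{eigenvalues of }\widehat G_S\text{ that are at most }\eta\},\qquad \widehat f(\{k\})=\widehat r_k .
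\]

\subsubsection{Recovery of the patterns}
Inverting Lemma~\ref{l:model}(a) directly would use all $2^K-1$ subsets. It would also use large subsets, on which $\widehat f$ is less accurate. Both problems can be avoided, because each view contains at most $r$ directions. The fact that intersections of logarithmic order determine a small set system goes back to \citet{KLS}; see also \citet{WY}. We use the following version, which is essentially the standard monomial construction of \citet{ARS}.

\begin{Lemma}\label{l:basis}
Let $\cZ$ be a nonempty family of subsets of a finite set $I$. In time polynomial in $|\cZ|$ and $|I|$, one can construct a family $\cB(\cZ)$ of $|\cZ|$ subsets of $I$, each of size at most $\log_2|\cZ|$, such that the matrix $(\mathbf 1\{B\subset Z\})_{B\in\cB(\cZ),\,Z\in\cZ}$ is invertible.
\end{Lemma}

Algorithm~\ref{a:patterns} fixes a view $k$ and reveals the patterns of its directions, one further view at a time.

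\begin{algorithm}[!t]
\caption{Recovery of the patterns}\label{a:patterns}
\begin{algorithmic}[1]
\State Given: a function $\widehat f$, evaluated only when needed
\For{$k\in[K]$ with $\widehat f(\{k\})>0$}
\State $I\gets\emptyset$, $\cZ\gets\{\emptyset\}$, $\nu(\emptyset)\gets\widehat f(\{k\})$
\For{$l\in[K]\setminus\{k\}$}
\State Solve $\sum_{Z\in\cZ:\,Z\supset B}y(Z)=\widehat f(B\cup\{k,l\})$, $B\in\cB(\cZ)$, for $y$
\State If some $y(Z)$ is not an integer in $[0,\nu(Z)]$, stop and report failure
\State For $Z\in\cZ$: $\nu(Z\cup\{l\})\gets y(Z)$ and $\nu(Z)\gets\nu(Z)-y(Z)$
\State $I\gets I\cup\{l\}$, and $\cZ\gets$ the sets on which $\nu$ is positive
\EndFor
\State $\widehat d(Z\cup\{k\})\gets\nu(Z)$ for $Z\in\cZ$
\EndFor
\State \Return $\widehat d$, equal to zero on all other sets
\end{algorithmic}
\end{algorithm}

\begin{Proposition}\label{p:alg}
Suppose that a separated decomposition exists, all $r_k\le r$, and $\widehat f(S)=f(S)$ whenever $|S|\le L$. Then Algorithm~\ref{a:patterns} returns $d$. It evaluates $\widehat f$ on at most $K^2r$ sets, each of size at most $L$, and its remaining cost is polynomial in $K$ and $r$.
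\end{Proposition}

\section{Theoretical guarantees}\label{s:theory}

\subsection{Confidence bounds}
The first result assumes nothing about signal strength or separation, and does not require a decomposition to exist.

\begin{theorem}\label{t:valid}
In model~\eqref{eq:model}, run Step 1 with prescribed numbers $\widehat r_k$ satisfying $r_k\le\widehat r_k\le\min(n,p)$. With probability at least $1-\alpha$,
\[
f(S)\le\widehat f(S)\qquad\text{for all nonempty }S\subset[K].
\]
\end{theorem}

The price of covering all $2^K-1$ subsets is only the $\log K$ in $h^2$. The bound is necessarily one-sided, since an arbitrarily small rotation can destroy an intersection.

\subsection{Exact recovery and the resolution limit}

\begin{theorem}\label{t:upper}
There is an absolute constant $C$ with the following property. Suppose that $\log(K/\alpha)\le\min(n,p)$,
\begin{equation}\label{eq:upper}
\lambda^4\ge Cn\bar p\qquad\text{and}\qquad
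\gamma^2\ge CL\,\sqrt{n\{r+\log(K/\alpha)\}}\;\frac{\lambda^2+\bar p}{\lambda^4}.
\end{equation}
Then, at every point of $\Theta_m(r,\lambda,\gamma)$, Steps 1--3 return $\widehat d=d$ with probability at least $1-\alpha$.
\end{theorem}

The procedure does not use $r$, $\lambda$ or $\gamma$. Its main cost is one singular value decomposition per group and at most $K^2r$ eigenvalue problems of size at most $Lr$.

The next theorem shows that both conditions in~\eqref{eq:upper} are needed, apart from the factor $L$. Define
\begin{equation}\label{eq:star}
\gamma_*^2=\sqrt{n(r+\log K)}\;\frac{\lambda^2+\bar p}{\lambda^4}.
\end{equation}

\begin{theorem}\label{t:lower}
There is an absolute constant $c>0$ with the following property. Suppose that $\gamma\le1/2$ and $r+\log K\le c\min(n,p)$.
\begin{enumerate}
\item[(a)] If $\lambda^4\le n\bar p/20$, every estimator of $d$ errs with probability at least $1/3$ at some point of $\Theta_m(r,\lambda,\gamma)$.
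\item[(b)] If $\lambda^4>n\bar p/20$ and $\gamma^2\le c\gamma_*^2$, the same is true of every estimator of the joint rank $d([K])$.
\end{enumerate}
\end{theorem}

Thus, for fixed $\alpha$, the smallest recoverable separation lies between constant multiples of $\gamma_*$ and $\sqrt L\,\gamma_*$. The number of views enters $\gamma_*$ only through $\log K$ and $\bar p$. Recovering all $2^K-1$ integers in polynomial time is, up to $\sqrt L$, no harder than recovering the joint rank with unlimited computation.

\subsection{Methods based on perturbation bounds}
Angle-based methods estimate each $\cC_k$, bound the error of the estimate, and then use only these two pieces of information. We next determine what that information allows. Let $P_k$ be the projection onto $\cC_k$.

\begin{theorem}\label{t:det}
Let $\cC_1,\dots,\cC_K$ have dimensions at most $r$ and a $\gamma$-separated decomposition. Suppose that we observe only orthogonal projections $\widehat P_k$ with $\|\widehat P_k-P_k\|\le\delta$ for all $k$.
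\begin{enumerate}
\item[(a)] Let $\delta\le\gamma/(3\sqrt L)$. Define $\widehat f(S)$ as the number of singular values not exceeding $\gamma/3$ of the matrix obtained by stacking $\Id-\widehat P_k$, $k\in S$. Then Algorithm~\ref{a:patterns} returns $d$.
\item[(b)] Let $\delta\ge3\gamma/\sqrt L$, and suppose that $r\ge2$, $\gamma\le1/2$ and $n\ge(L+1)r$. Then there are two such collections of subspaces, with different joint ranks, that are consistent with the same observation.
\end{enumerate}
\end{theorem}

The threshold is therefore $\delta\asymp\gamma/\sqrt L$ for every $K$. It stops deteriorating once $K$ exceeds $\log_2r$, but it is not free of the rank. The example in (b) is built from the signed hypercube matrix that \citet{Huang} used to prove the sensitivity conjecture.

\begin{remark}
The minimax error for estimating $\cC_k$ from $X_k$ is $\delta^2\asymp\min\{1,\,n(\lambda^2+p)/\lambda^4\}$ \citep{CaiZhang}. For $m=1$, a method that uses only such a bound thus needs $\gamma^2\gtrsim Ln(\lambda^2+p)/\lambda^4$. Theorem~\ref{t:upper} improves on this by a factor of order $\sqrt{n/(r+\log K)}$. Directions can be told apart even when the angle between them is much smaller than the error in estimating either one.
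\end{remark}

\section{Application}\label{s:app}

\subsection{Application to the double-matched decomposition}
The DMMD model has $K=2$ and four unknown ranks: the total ranks $r_1,r_2$, the joint column rank $r_c$, and the joint row rank $r_r$. Here $L=2$, so Theorems~\ref{t:upper} and~\ref{t:lower} match. Combining them with the last part of Lemma~\ref{l:model} gives the following.

\begin{corollary}\label{c:two}
Let $K=2$, $r\le c\min(n,p)$, $\lambda^4\ge Cnp$ and $0<\theta\le\pi/6$. Consider all pairs of signals with ranks at most $r$, nonzero singular values at least $\lambda$, and nonzero principal angles between the column spaces at least $\theta$. If
\[
\theta^2\ge C\sqrt{nr}\,(\lambda^2+p)/\lambda^4,
\]
the procedure with $m=1$ and $\alpha=0.05$ recovers $r_1$, $r_2$ and $r_c$ with probability at least $0.95$. If $\theta^2\le c\sqrt{nr}\,(\lambda^2+p)/\lambda^4$, every estimator of $r_c$ errs with probability at least $1/3$ for some such pair. This remains true if the two row spaces are known to coincide. The same statements hold for $r_r$, with rows and columns, and $n$ and $p$, interchanged.
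\end{corollary}

For fixed $r$ and $\lambda^2\asymp n\asymp p$, the limit is $\theta^2\asymp n^{-1/2}$. The scale found by \citet{KimJung} is thus optimal, and it is attainable without any assumption on individual singular vectors. \citet[Section 3]{YangMa} argue from an example for the coarser limit $\theta^2\asymp\sqrt n/\lambda$. Their argument uses only the block of one view that is orthogonal to the shared direction on both sides. The blocks it discards are informative.

The results also show what double matching contributes to finding the ranks. With two views, it changes only constants. With $K$ views and a common row space, it replaces $p$ by $p/K$. The structure can then be recovered even when $\lambda^4\ll np$, that is, below the detection threshold of a single view.

\subsection{Application to the SLIDE model}
When the directions are well separated, the factor $L$ plays no role in the required signal strength.

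\begin{corollary}\label{c:slide}
Suppose that $L^2\{r+\log(K/\alpha)\}\le\gamma^4\min(n,\bar p)$. Then $\lambda^4\ge Cn\bar p$ suffices for $\widehat d=d$ with probability at least $1-\alpha$ on $\Theta_m(r,\lambda,\gamma)$.
\end{corollary}

This follows from Theorem~\ref{t:upper}, since $\lambda^4/(\lambda^2+\bar p)\ge\frac12\min(\lambda^2,\lambda^4/\bar p)$. For SLIDE we have $\gamma=1$ and $m=1$. Its entire structure can therefore be found in polynomial time at the order of signal strength needed merely to detect one direction in one view.

\section{Discussion}\label{s:disc}
We have given a polynomial-time procedure that recovers which views share which directions, together with the resolution limit for this task. Two ideas drive it. Compressing each view with an independent estimate of its row space leaves the column space exactly unchanged, so the noise bias can be subtracted exactly. In addition, the structure is determined by comparisons among logarithmically many views, which controls both the computation and the accumulation of error.

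Several questions remain. First, when both $K$ and $r$ grow, our bounds for Gaussian noise differ by the factor $\sqrt L$ in the angle. Theorem~\ref{t:det} shows that this factor is real for bounded perturbations, but we do not know whether it is needed for Gaussian noise. Second, we assume Gaussian noise of known variance, whereas \citet{KimJung} estimate the variance. Third, we use row information only through known groups with equal row spaces. It would be useful to exploit row spaces that are only partly shared. Finally, our results concern rates. We have not optimized the constants or studied the procedure numerically.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bf Supplement}\end{center}

Section~\ref{s:proofs} proves the statements of the main text. Section~\ref{s:lemmas} proves two auxiliary lemmas. We use one external result \citep[Theorem II.13]{DS}: if $\Xi$ is an $N\times q$ standard Gaussian matrix with $q\le N$, and $t>0$, then
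\begin{equation}\label{eq:DS}
\Pr\{\|\Xi\|>\sqrt N+\sqrt q+t\}\le e^{-t^2/2},\qquad
\Pr\{\sigma_{\min}(\Xi)<\sqrt N-\sqrt q-t\}\le e^{-t^2/2}.
\end{equation}

\section{Technical proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:model}]
Every $x_k\in\cC_k$ equals $Ua_k$ for a unique vector $a_k$ supported on $T_k$. By Definition~\ref{d:sep}, $\|x_k\|\le\|a_k\|$ and $\|x_k-x_l\|\ge\gamma\|a_k-a_l\|$.

(a) If all $x_k$, $k\in S$, are equal, then so are all $a_k$. Hence the intersection is spanned by the $u_j$ with $S_j\supset S$. These vectors are linearly independent, which gives the formula. M\"obius inversion then determines $d$ from $f$.

(b) Let $s=|S|$. Impose the $f(S)$ linear conditions $\sum_{k\in S}a_{kj}=0$, one for each $j$ with $S_j\supset S$. For any other $j$, at most $s-1$ of the numbers $a_{kj}$, $k\in S$, are nonzero. By the Cauchy--Schwarz inequality, $\|\sum_ka_k\|^2\le(s-1)\sum_k\|a_k\|^2$. Therefore
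\[
\sum_{k<l}\|a_k-a_l\|^2=s\sum_k\|a_k\|^2-\Big\|\sum_ka_k\Big\|^2\ge\sum_k\|a_k\|^2 ,
\]
and the claim follows.

For $K=2$, complete the principal vectors to orthonormal bases of $\cC_1$ and $\cC_2$, and count the common vectors once. The Gram matrix of the union has eigenvalues $1$ and $1\pm\cos\theta_i$, where the $\theta_i$ are the nonzero principal angles. This gives a decomposition with $\gamma^2=1-\cos\theta$.

Conversely, take any decomposition. If there is no nonzero angle, then $\gamma\le1=\sin\theta$. Otherwise let $x=Ua\in\cC_1$ be a unit principal vector with angle $\theta$, and let $a'$ be the restriction of $a$ to $T_1\setminus T_2$. Since $x$ is orthogonal to $\cC_1\cap\cC_2$, we have $1=x^\top Ua'\le\|a'\|$. Every $y\in\cC_2$ satisfies $\|x-y\|\ge\gamma\|a'\|\ge\gamma$, so $\sin\theta\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:basis}]
We use induction on $|I|$. Set $\cB(\cZ)=\emptyset$ for the empty family, and $\cB(\{\emptyset\})=\{\emptyset\}$ when $I=\emptyset$. Otherwise pick $l\in I$ and define two families of subsets of $I\setminus\{l\}$:
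\[
\cZ_1=\{Z\setminus\{l\}:Z\in\cZ\},\qquad
\cZ_2=\{Z\in\cZ:\ l\notin Z,\ Z\cup\{l\}\in\cZ\}.
\]
Then $|\cZ_1|+|\cZ_2|=|\cZ|$ and $|\cZ_2|\le|\cZ|/2$. Let
\[
\cB(\cZ)=\cB(\cZ_1)\cup\{B\cup\{l\}:B\in\cB(\cZ_2)\}.
\]
The claims on the number and sizes of the sets follow by induction. The families at each depth of the recursion have total size $|\cZ|$, so the cost is polynomial.

It remains to show that the functions $Z\mapsto\mathbf 1\{B\subset Z\}$, $B\in\cB(\cZ)$, span all functions $g$ on $\cZ$. Choose a combination $g_2$ of the functions indexed by $\cB(\cZ_2)$ such that $g_2(Z)=g(Z\cup\{l\})-g(Z)$ on $\cZ_2$. Then $g(Z)-\mathbf 1\{l\in Z\}g_2(Z)$ depends only on $Z\setminus\{l\}$. It is therefore a combination of the functions indexed by $\cB(\cZ_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:alg}]
Fix $k$. We claim that the inner loop maintains
\[
\nu(Z)=\#\{j\in T_k:S_j\cap I=Z\}.
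\]
This holds at the start. If it holds before view $l$ is processed, then $|\cZ|\le r$. Each set $B\cup\{k,l\}$ thus has at most $L$ elements, and $\widehat f$ equals $f$ on it. By Lemma~\ref{l:model}(a), the counts
\[
y(Z)=\#\{j\in T_k:S_j\cap I=Z,\ l\in S_j\}
\]
solve the linear system. By Lemma~\ref{l:basis}, they are its only solution. The update therefore preserves the claim. At the end $I=[K]\setminus\{k\}$, so $\nu(Z)=d(Z\cup\{k\})$. There are at most $K(K-1)$ systems, each with at most $r$ equations, and $K$ evaluations on single views.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:valid}]
Condition on $X_1',\dots,X_K'$. Then $Y_k=M_k+N_k$, where $M_k=A_k\widehat V_k/\sqrt2$ is fixed and the $N_k$ are independent and standard Gaussian. For each pair $k<l$, apply Lemma~\ref{l:form} to $[M_k,M_l]+[N_k,N_l]$, with $\psi=(\phi_k,-\phi_l)$. All these applications succeed outside an event of probability at most $3\binom K2e^{-h^2/2}\le\alpha$. Let
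\[
Q_S(\phi)=\frac1{s-1}\sum_{k<l\in S}\|M_k\phi_k-M_l\phi_l\|^2 .
\]
Each view of $S$ occurs in $s-1$ pairs. Summing over pairs in~\eqref{eq:form} gives, for all $S$ with $s\ge2$ and all $\phi$ at once,
\begin{align}
\phi^\top\widehat G_S\phi&\le\eta\|\phi\|^2\qquad\text{if }Q_S(\phi)=0,\label{eq:null}\\
\phi^\top\widehat G_S\phi&\ge\tfrac12Q_S(\phi)-(\eta+8b^2)\|\phi\|^2.\label{eq:alt}
\end{align}
The null space of $Q_S$ has dimension at least $\dim\bigcap_{k\in S}\cC(M_k)$. By~\eqref{eq:null} and the Courant--Fischer theorem,
\begin{equation}\label{eq:count}
\widehat f(S)\ge\dim\bigcap_{k\in S}\cC(M_k).
\end{equation}

It remains to check that $\cC(M_k)=\cC_k$ almost surely. The law of the stacked matrix in Step 1 is absolutely continuous with respect to the law of pure noise. Under pure noise, $\cC(\widehat V_k)$ is a uniformly distributed subspace of dimension $\widehat r_k\ge r_k$, and $A_k$ maps such a subspace onto $\cC_k$ almost surely. For single views, the claim is the assumption $r_k\le\widehat r_k$.
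\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Write $\ell=\log(K/\alpha)$ and $\mu^2=\lambda^4/(\lambda^2+\bar p)$. Since $K\ge2$, we have $h^2\le8\ell\le8\min(n,p)$.

The signals in a group have the same row space. The mean of the stacked matrix in Step 1 therefore has that row space, and its nonzero singular values are at least $\Lambda=\sqrt{m/2}\,\lambda$. By the first condition in~\eqref{eq:upper}, Lemma~\ref{l:row} applies with $N=mn$. Outside an event of probability $3Ke^{-h^2/2}$, we obtain $\widehat r_k=r_k$ for all $k$, and
\begin{equation}\label{eq:strength}
\|M_k\phi_k\|^2\ge\frac{\lambda^2}2\cdot\frac{\Lambda^2}{16(\Lambda^2+p)}\|\phi_k\|^2\ge\frac{\mu^2}{64}\|\phi_k\|^2 .
\end{equation}
In particular, $M_k$ maps $\R^{r_k}$ bijectively onto $\cC_k$.

The derivation of~\eqref{eq:null}--\eqref{eq:count} was conditional on the $X_k'$, so it also applies to the estimated ranks. The total failure probability is at most $3\{K+\binom K2\}e^{-h^2/2}\le\alpha$. On the remaining event, \eqref{eq:count} gives $\widehat f(S)\ge f(S)$.

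Now let $2\le|S|\le L$, and apply Lemma~\ref{l:model}(b) with $x_k=M_k\phi_k$. By~\eqref{eq:alt} and~\eqref{eq:strength}, on a subspace of codimension at most $f(S)$,
\[
\phi^\top\widehat G_S\phi\ge\Big(\frac{\gamma^2\mu^2}{128L}-\eta-8b^2\Big)\|\phi\|^2 .
\]
We have $b\le4\sqrt{r+\ell}$ and $b\le5\sqrt n$, so
\[
2\eta+8b^2=4\sqrt n\,b+10b^2\le216\sqrt{n(r+\ell)} .
\]
If $C$ is large enough, the second condition in~\eqref{eq:upper} makes the coefficient above larger than $\eta$. By the Courant--Fischer theorem, $\widehat f(S)\le f(S)$. Thus $\widehat f=f$ on all sets of size at most $L$, and Proposition~\ref{p:alg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We use the second moment method, as in \citet{CMW}. It suffices to find two priors on the signals with the following properties:
\begin{itemize}
\item each gives mass at least $19/20$ to $\Theta_m(r,\lambda,\gamma)$;
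\item the target takes different values under the two priors;
\item the resulting laws of the data satisfy $\chi^2\le1/25$.
\end{itemize}
Their total variation distance is then at most $1/10$, and the worst-case error is at least $\frac12(1-\frac1{10}-\frac2{20})>\frac13$.

A \emph{sign vector} in $\R^N$ has independent entries $\pm N^{-1/2}$. The inner product $\rho$ of two independent sign vectors satisfies
\begin{equation}\label{eq:mgf}
\E e^{x\rho}\le e^{x^2/(2N)},\qquad \E e^{y\rho^2}\le(1-2y/N)^{-1/2}\quad(0\le y<N/2).
\end{equation}
The second bound follows from the first by writing $e^{y\rho^2}=\E_\xi e^{\sqrt{2y}\,\xi\rho}$ with $\xi\sim N(0,1)$. Note also that $\min(n,p)\ge1/c$.

\emph{Part (a).} Under the first prior, all signals vanish. Under the second, $A_k=\lambda u_kv^\top$ in the first group and $A_k=0$ elsewhere, where $u_1,\dots,u_m,v$ are independent sign vectors. With probability at least $1-K^2e^{-9n/32}\ge19/20$, we have $|u_k^\top u_l|\le3/4$ for all $k\ne l$. The decomposition is then $\frac12$-separated. Denote by $\rho_k$ and $\rho_v$ the inner products with independent copies of these vectors. By~\eqref{eq:mgf},
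\[
1+\chi^2=\E\exp\Big(\lambda^2\rho_v\sum_{k\le m}\rho_k\Big)
\le\E\exp\Big(\frac{m\lambda^4\rho_v^2}{2n}\Big)
\le\Big(1-\frac{\lambda^4}{n\bar p}\Big)^{-1/2}\le1+\frac1{25}.
\]

\emph{Part (b): the priors.} Let $t=2\gamma\le1$. Concavity in $\gamma^2$ on $[0,1/4]$ gives
\begin{equation}\label{eq:angle}
1-(1+t^2)^{-1/2}\ge\gamma^2 .
\end{equation}
Let $J\in\R^{n\times r}$ consist of the first $r$ coordinate vectors. Let $H_k\in\R^{r\times p}$ be loadings, specified below, that are equal within each group.

Under the first prior, $A_k=JH_k$ for all $k$. Under the second, one view $k$ is chosen uniformly at random, and its signal is replaced by
\[
(J+t\,wg^\top)H_k .
\]
Here $g$ is a sign vector in $\R^r$, and $w$ is a sign vector on the last $n'=n-r\ge n/2$ coordinates. The replacement rotates the single direction $Jg$ by the angle $\arctan t$. If all singular values of all $H_k$ are at least $\lambda$, then by~\eqref{eq:angle} both tuples lie in $\Theta_m(r,\lambda,\gamma)$. Their joint ranks are $r$ and $r-1$.

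Let $\mathcal L_{k,g,w}$ be the likelihood ratio against the first prior, given $(k,g,w)$. Write $\E_0$ for expectation under the first prior, and put $\rho_g=g^\top g'$ and $\rho_w=w^\top w'$. We will choose the loadings so that
\begin{equation}\label{eq:second}
\E_0\,\mathcal L_{k,g,w}\mathcal L_{k',g',w'}\ 
\begin{cases}=1,&k\ne k',\\ \le\exp(x\rho_g\rho_w+C_1x\rho_w^2),&k=k',\end{cases}
\end{equation}
for a number $x$ with
\begin{equation}\label{eq:x}
0\le x\le128\,\gamma^2\frac{\lambda^4}{\lambda^2+\bar p}\le128\,c\sqrt{n(r+\log K)}\le128\,cn .
\end{equation}
The last two inequalities follow from the assumptions.

\emph{The case $\lambda^2\ge\bar p$.} Take $H_k=\lambda[\Id,0]$. The model is a Gaussian shift, so~\eqref{eq:second} holds with $x=\lambda^2t^2$, even without the term $C_1x\rho_w^2$. Since $\lambda^2\le2\lambda^4/(\lambda^2+\bar p)$, \eqref{eq:x} holds as well.

\emph{The case $\lambda^2<\bar p$.} Let $\beta=4\lambda^2/p$, so that $m\beta<4$. Take $H_k$ with independent $N(0,\beta)$ entries, independently across groups. By~\eqref{eq:DS}, all their singular values are at least $\lambda$ outside an event of probability $K\exp\{-(\sqrt p/2-\sqrt r)^2/2\}$. This is at most $1/20$ for small $c$.

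Stack the views in the group of $k$. Under the first prior, the $p$ columns are independent $N(0,\Sigma_0)$, where $\Sigma_0=\Id+\beta\bar J\bar J^\top$ and $\bar J$ stacks $m$ copies of $J$. Given $(k,g,w)$, they are independent $N(0,\Sigma)$, where $\bar J$ is replaced by $\bar J+t\bar wg^\top$ and $\bar w$ is $w$ placed in block $k$. The unit vectors $\bar g=\bar Jg/\sqrt m$ and $\bar w$ are eigenvectors of $\Sigma_0$, with eigenvalues $1+m\beta$ and $1$. Hence
\[
\Delta:=\Sigma_0^{-1/2}(\Sigma-\Sigma_0)\Sigma_0^{-1/2}
=[\bar g,\bar w]\begin{pmatrix}0&a\\a&e\end{pmatrix}[\bar g,\bar w]^\top,\qquad
a^2=\frac{m\beta^2t^2}{1+m\beta},\quad e=\beta t^2 .
\]
Set $x=pa^2$. Then $x\le16\lambda^4t^2/\bar p\le32\lambda^4t^2/(\lambda^2+\bar p)$, which is~\eqref{eq:x}. The inequalities $\bar p^2>\lambda^4>n\bar p/20$ give $p>n/20$, so $a^2\le2560c$. Also $e^2\le\beta^2t^2\le5a^2$. Thus $\|\Delta\|$ is small when $c$ is small.

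If $k$ and $k'$ lie in different groups, \eqref{eq:second} follows from independence. Otherwise, Gaussian integration gives
\[
\E_0\,\mathcal L_{k,g,w}\mathcal L_{k',g',w'}=\det(\Id-\Delta\Delta')^{-p/2}.
\]
Put $\rho=\bar w^\top\bar w'$. Since $[\bar g,\bar w]^\top[\bar g',\bar w']=\mathrm{diag}(\rho_g,\rho)$, the determinant reduces to a $2\times2$ one:
\[
\det(\Id-\Delta\Delta')=(1-a^2\rho_g\rho)^2-e^2\rho^2 .
\]
For $k\ne k'$ we have $\rho=0$, and the determinant is $1$. For $k=k'$ we have $\rho=\rho_w$, and the determinant is $1-z$, where
\[
z\le2a^2\rho_g\rho_w+5a^2\rho_w^2,\qquad |z|\le8a^2|\rho_w|\le1/2 .
\]
The bound $-\log(1-z)\le z+z^2$ now gives~\eqref{eq:second}.

\emph{The $\chi^2$ bound.} Let $F=\E\exp(x\rho_g\rho_w+C_1x\rho_w^2)$. By~\eqref{eq:second}, $\chi^2\le(F-1)/K$. Put $\kappa=4(128c)^2$. By~\eqref{eq:mgf}, \eqref{eq:x} and $\rho_g^2\le1$,
\[
\E e^{2x\rho_g\rho_w}\le\E e^{2x^2\rho_g^2/n'}\le\E e^{\kappa(r+\log K)\rho_g^2}\le K^\kappa(1-2\kappa)^{-1/2}.
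\]
Similarly, $\E e^{2C_1x\rho_w^2}\le(1-1024\,C_1c)^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
F\le(1+C_2c)K^{\kappa/2}\le(1+C_2c)(1+\kappa K/2)
\]
for small $c$. Hence $\chi^2\le C_3c$ uniformly in $K$, and this is at most $1/25$ when $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
(a) Let $\Gamma_S$ and $\widehat\Gamma_S$ stack the matrices $\Id-P_k$ and $\Id-\widehat P_k$, $k\in S$, where $s=|S|\le L$. The null space of $\Gamma_S$ has dimension $f(S)$, and $\|\widehat\Gamma_S-\Gamma_S\|\le\sqrt s\,\delta\le\gamma/3$.

We bound the other singular values of $\Gamma_S$ from below. For $s=1$ they equal $1$. For $s\ge2$, apply Lemma~\ref{l:model}(b) with $x_k=P_kx$. For $x$ in a subspace of $\R^n$ of codimension at most $f(S)$,
\[
\|\Gamma_Sx\|^2=\sum_k\|x-x_k\|^2\ge\frac1s\sum_{k<l}\|x_k-x_l\|^2
\ge\frac{\gamma^2}s\big(s\|x\|^2-\|\Gamma_Sx\|^2\big).
\]
Hence $\|\Gamma_Sx\|^2\ge\frac23\gamma^2\|x\|^2$ on that subspace. Since $\sqrt{2/3}-1/3>1/3$, Weyl's inequality gives $\widehat f(S)=f(S)$. Proposition~\ref{p:alg} finishes the proof.

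(b) Let $q=\min\{K,\lfloor\log_2r\rfloor+1\}$, so that $q\ge2$ and $q\le L\le q+1$. It suffices to construct $q$ views, since the remaining ones can repeat the first.

Consider the Euclidean space with orthonormal basis $e_z$, $z\in\{0,1\}^q$. Let $\mathcal H_0$ and $\mathcal H_1$ be spanned by the strings of even and odd weight. Let $\Pi_l$ be the projection onto the strings with $z_l=0$, and define
\[
D_le_z=(-1)^{z_1+\dots+z_{l-1}}e_{z\oplus l},
\]
where $z\oplus l$ is $z$ with bit $l$ flipped. The matrices $D_l$ are symmetric, square to $\Id$, and anticommute. Hence $W=q^{-1/2}\sum_lD_l$ is symmetric and orthogonal, and it exchanges $\mathcal H_0$ and $\mathcal H_1$.

The projection $\Pi_l$ commutes with $D_j$ for $j\ne l$, while $D_l\Pi_l-\Pi_lD_l=(\Id-2\Pi_l)D_l$ has norm $1$. Therefore $\Pi_l'=W\Pi_lW$ satisfies
\[
\|\Pi_l-\Pi_l'\|=q^{-1/2}.
\]
Both $\Pi_l$ and $\Pi_l'$ preserve $\mathcal H_0$.

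Take $q+1$ orthogonal copies of $\mathcal H_0$, numbered $0,\dots,q$, and write $x^{(i)}$ for $x$ placed in copy $i$. They fit in $\R^n$, because $(q+1)2^{q-1}\le(L+1)r$. With $t=2\gamma$, define
\[
\cC_l=\{x^{(0)}+t(\Pi_lx)^{(l)}:x\in\mathcal H_0\},\qquad
\cC_l'=\{x^{(0)}+t(\Pi_l'x)^{(l)}:x\in\mathcal H_0\}.
\]
Both spaces have dimension $2^{q-1}\le r$. Every unit vector of one is within $t/\sqrt q$ of the other. Their projections therefore differ by at most $2\gamma/\sqrt q\le3\gamma/\sqrt L\le\delta$. The observation $\widehat P_l=P_l$ is thus consistent with both collections.

We now exhibit a decomposition of the first collection. For each even string $z$, take
\begin{itemize}
\item the vector $e_z^{(0)}$, with pattern $\{l:z_l=1\}$, if this set is nonempty;
\item for each $l$ with $z_l=0$, the vector $(e_z^{(0)}+te_z^{(l)})/\sqrt{1+t^2}$, with pattern $\{l\}$.
\end{itemize}
Vectors belonging to different strings are orthogonal. Each view receives one unit vector per string. For a fixed string, two views receive either the same vector or two vectors with inner product in $[0,(1+t^2)^{-1/2}]$. By~\eqref{eq:angle}, the decomposition is $\gamma$-separated.

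The same construction applies to the second collection, using the orthonormal basis $We_z$ of $\mathcal H_0$ indexed by the odd strings. This basis diagonalizes every $\Pi_l'$. In either collection, a joint direction exists exactly when the string $(1,\dots,1)$ has the parity used. The two joint ranks are therefore $0$ and $1$, in some order.
\end{proof}

\section{Additional lemmas}\label{s:lemmas}

\begin{lemma}\label{l:form}
Let $M\in\R^{N\times q}$ be fixed, and let $\Xi$ be standard Gaussian of the same size. Let $h>0$, $b\ge\sqrt q+h$ and $\eta=2\sqrt N\,b+b^2$. Define $F(\psi)=\|(M+\Xi)\psi\|^2-N\|\psi\|^2$. With probability at least $1-3e^{-h^2/2}$, we have $\|P_M\Xi\|\le2b$ and, for all $\psi$,
\begin{align*}
F(\psi)&\le\eta\|\psi\|^2\qquad\text{if }M\psi=0,\\
\big|F(\psi)-\|M\psi\|^2\big|&\le\tfrac12\|M\psi\|^2+(\eta+8b^2)\|\psi\|^2 .
\end{align*}
\end{lemma}

\begin{proof}
The matrix $P_M\Xi$ has the norm of a standard Gaussian matrix with at most $q$ rows and $q$ columns. By three applications of~\eqref{eq:DS}, with the stated probability, $\|P_M\Xi\|\le2b$ and $\|\Xi^\top\Xi-N\,\Id\|\le\eta$. If $b\ge\sqrt N$, the bound on the smallest eigenvalue holds trivially. Now
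\[
F(\psi)=\|M\psi\|^2+2(M\psi)^\top P_M\Xi\psi+\psi^\top(\Xi^\top\Xi-N\,\Id)\psi .
\]
The middle term is at most $4b\|M\psi\|\|\psi\|\le\frac12\|M\psi\|^2+8b^2\|\psi\|^2$ in absolute value.
\end{proof}

\begin{lemma}\label{l:row}
Let $X=A+E\in\R^{N\times p}$ with $E$ standard Gaussian. Suppose that $A$ has rank $\varrho$ and that its nonzero singular values are at least $\Lambda$. Suppose also that $0<h\le3\sqrt{\min(N,p)}$ and $\Lambda^2\ge3040\sqrt{Np}$. With probability at least $1-3e^{-h^2/2}$, exactly $\varrho$ singular values of $X$ exceed $\sqrt N+\sqrt p+h$, and every $v$ in the span of the corresponding right singular vectors satisfies
\[
\|Pv\|^2\ge\frac{\Lambda^2}{16(\Lambda^2+p)}\|v\|^2 ,
\]
where $P$ is the projection onto the row space of $A$.
\end{lemma}

\begin{proof}
Let $N_+=\max(N,p)$ and $b=\sqrt{\min(N,p)}+h$. Put $\eta=2\sqrt{N_+}\,b+b^2$ and $\epsilon=\eta+8b^2$. Then $\epsilon\le152\sqrt{Np}\le\Lambda^2/20$. Apply Lemma~\ref{l:form} to $X$ if $p\le N$, and to $X^\top$ otherwise. By the Courant--Fischer theorem, the singular values of $X$ satisfy
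\[
\sigma_{\varrho+1}^2\le N_++\eta=(\sqrt N+\sqrt p+h)^2,\qquad
\sigma_\varrho^2-N_+\ge\Lambda^2/2-\epsilon\ge9\epsilon>\eta ,
\]
whenever these indices exist. This proves the first claim. For the second, we may assume $\varrho\ge1$.

Suppose that $p\le N$, and let $\widehat P$ project onto the top $\varrho$ right singular vectors. The form $F$ is diagonal in the basis of right singular vectors, and $F(\psi)\ge-\epsilon\|\psi\|^2$ for all $\psi$. For a unit vector $y$ with $Py=0$, we get
\[
\epsilon\ge F(y)\ge9\epsilon\|\widehat Py\|^2-\epsilon .
\]
Thus $\|\widehat P(\Id-P)\|^2\le2/9$. It follows that $\|Pv\|^2\ge\frac79\|v\|^2$ on the range of $\widehat P$.

Suppose that $p>N$. Up to scale, $v=X^\top u$ for a unit vector $u$ in the span of the top $\varrho$ left singular vectors. Let $a=\|A^\top u\|$. Then
\[
\tfrac32a^2+\epsilon\ge\|v\|^2-p\ge\Lambda^2/2-\epsilon ,
\]
so $a^2\ge\Lambda^2/4\ge5\epsilon\ge45b^2$. Lemma~\ref{l:form} also gives $\|PE^\top\|\le2b$. Consequently,
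\[
\|Pv\|\ge a-2b\ge a/2,\qquad \|v\|^2\le p+\tfrac32a^2+\epsilon\le p+2a^2 .
\]
Hence $\|Pv\|^2/\|v\|^2\ge a^2/(4p+8a^2)\ge\Lambda^2/(16p+8\Lambda^2)$, which implies the claim.
\end{proof}

\end{document}
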